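\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\maxsl}{\overline{\mathrm{sl}}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{Computing the braid index of an alternating knot is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that computing the braid index is NP-hard, even for prime, special alternating knots given by reduced alternating diagrams. For special alternating links we also give a lower bound that can be computed in polynomial time and is always more than half of the true value.
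\end{abstract}

\tableofcontents

\section{Introduction}

The crossing number, the genus and the maximal Thurston--Bennequin number of an alternating knot can all be read off from a reduced alternating diagram (for the last of these see \cite{Ng}). It is a long-standing problem to do the same for the braid index.

\begin{definition}
The \textit{braid index} $b(L)$ of an oriented link $L$ is the least number of strands in a braid whose closure is $L$.
\end{definition}

Write $s(D)$ for the number of Seifert circles of a diagram $D$.

\begin{theorem}[\cite{Yamada}]
The braid index of $L$ is the minimum of $s(D)$ over all diagrams $D$ of $L$.
\end{theorem}

An alternating diagram need not attain this minimum. Murasugi and Przytycki \cite{MP} defined the \textit{index} $\ind(D)$, which counts Seifert circles that can be removed by rerouting strands, and showed that $b(L)\leq s(D)-\ind(D)$. They proposed that nothing more can be saved.

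\begin{conjecture}[\cite{MP}]\label{mpconj}
If $D$ is an alternating diagram of $L$ then $b(L)=s(D)-\ind(D)$.
\end{conjecture}

The braid index is known for two-bridge links and fibred alternating links \cite{Murasugi}, for alternating Montesinos links \cite{DEHL}, for alternating diagrams in which no two Seifert circles share exactly one crossing \cite{DHL}, and for alternating knots of genus at most 4 \cite{Stoimenow}. In each case the lower bound is the Morton--Franks--Williams inequality, which is not sharp for all alternating links \cite{MP}.

Here we settle the question of whether the braid index of an alternating knot can be computed efficiently from a diagram. Unless $\mathrm{P}=\mathrm{NP}$, it cannot. A diagram is \textit{special} if none of its Seifert circles separates the others.

\begin{theorem}\label{hardthm}
Given a reduced, special alternating diagram of a prime knot $K$ and an integer $k$, it is NP-hard to decide whether $b(K)\leq k$. It is also NP-hard to compute the maximal self-linking number of $K$.
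\end{theorem}

Several other invariants of links are known to be NP-hard \cite{dMRST}, but we know of no earlier hardness result for the braid index of alternating links. The closest work is that of Fraenkel and Loebl \cite{FL}, who showed that the optimisation problem for graphs underlying $\ind(D)$ is NP-hard. This suggests Theorem \ref{hardthm}, but a deduction from it needs Conjecture \ref{mpconj}. We do not prove that conjecture, and our argument does not assume it.

The same methods show that the braid index can be approximated. Call a set of edges of a graph a \textit{join} if it contains at most half of the edges of each cycle.

\begin{theorem}\label{boundthm}
Let $D$ be a connected, reduced, special alternating diagram of $L$ with at least one crossing, and let $\mu$ be the largest size of a join in its Seifert graph. Then
\[
b(L)\geq \mu+1\geq \tfrac12 s(D)+1.
\]
The number $\mu$ can be computed in polynomial time.
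\end{theorem}

Our argument resembles Banks' proof \cite{Banks} of the classification, announced by Hirasawa and Sakuma \cite{HS}, of minimal genus Seifert surfaces for special alternating links. Banks records a second Seifert surface by a set of disjoint arcs drawn on the diagram, and finds its genus by counting discs. She then shows that an optimal set of arcs is admissible, meaning that the arcs run across crossings except where they describe flypes. Here a braid plays the role of the second surface. It too gives a set of disjoint arcs, now lying on the checkerboard surface, and the number of complementary discs bounds the number of strands. For the diagrams we need, a small set of arcs can be traded for one in which every arc runs across a crossing.

Section \ref{mpsection} fixes notation and recalls the upper bound. Section \ref{arcsection} passes from braids to arcs, and Section \ref{boundsection} deduces Theorem \ref{boundthm}. The arcs are made admissible in Section \ref{admissiblesection}, and Theorem \ref{hardthm} is proved in Section \ref{hardsection}.

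\section{The paper of Murasugi--Przytycki}\label{mpsection}

Graphs are finite and may have loops and multiple edges. Paths and cycles do not repeat vertices.

\begin{definition}
Let $G$ be a connected, bipartite plane graph with no bridges and at least one edge. Replace each vertex by a disc in the plane, and each edge by a band with a right-handed half twist. The result is an orientable surface $S(G)$. Denote its oriented boundary by $L(G)$ and the resulting diagram by $D(G)$.
\end{definition}

The diagram $D(G)$ is reduced, special and alternating, and its Seifert graph is $G$. Up to mirror image, which does not affect the braid index, every connected diagram of this kind with at least one crossing arises in this way. Throughout, $G$ denotes such a graph, with $n$ vertices and $c$ edges, and we write $S=S(G)$ and $L=L(G)$. Thus $s(D(G))=n$ and $\chi(S)=n-c$.

Orient the edges of $G$ arbitrarily. A class $x\in H_1(S;\Z)=H_1(G;\Z)$ has a coefficient $x_e$ on each edge $e$, and we set $\|x\|=\sum_e|x_e|$.

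\begin{definition}
A join is \textit{strict} if it contains fewer than half of the edges of each cycle.
\end{definition}

Traczyk proved that the index of a bipartite graph is the largest size of a strict join. The inequality of Murasugi and Przytycki (see also the account in \cite{Stoimenow}) therefore takes the following form.

\begin{theorem}[\cite{MP}, \cite{Traczyk}]\label{upperthm}
If $J$ is a strict join in $G$ then $b(L)\leq n-|J|$.
\end{theorem}

The same condition on cycles characterises quasipositive canonical surfaces \cite{FLL}. We will use Theorem \ref{upperthm} for subdivided graphs.

\begin{definition}
Let $G_0$ be a connected plane graph with no bridges, and let $p\colon\E(G_0)\to\{2,3,\ldots\}$. Define $G_0[p]$ by replacing each edge $e$ with a path of length $p(e)$. We only consider functions $p$ for which $G_0[p]$ is bipartite.

A \textit{weighting} is a function $w\colon\E(G_0)\to\Z$. The weight of a subgraph is the sum of the weights of its edges, and $w(G_0)$ is the \textit{total weight}. Call $w$ \textit{admissible} if $w(e)\equiv p(e) \pmod 2$ for all $e$ and every cycle has weight at least 2.
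\end{definition}

One should think of $w$ as placing $(p(e)+w(e))/2$ arcs across the crossings of the path $e$.

\begin{lemma}\label{upperlemma}
Let $G=G_0[p]$, and let $w$ be admissible with $|w(e)|\leq p(e)$ for all $e$. Then $2b(L)-2n+c\leq w(G_0)$.
\end{lemma}
\begin{proof}
Form $J$ by choosing $(p(e)-w(e))/2$ edges from each path $e$. A cycle $C$ of $G$ comes from a cycle of $G_0$, whose weight is $|C|-2|C\cap J|$. Hence $J$ is a strict join. Since $2|J|=c-w(G_0)$, Theorem \ref{upperthm} gives the result.
\end{proof}

\section{Arc systems}\label{arcsection}

\subsection{Definition}

\begin{definition}
An \textit{arc system} is a finite set $A$ of disjoint arcs, properly embedded in $S$, that cut $S$ into discs. These discs are the \textit{pieces} of $A$. The \textit{dual graph} $G_A$ has a vertex in each piece and an edge crossing each arc. We identify its edge set with $A$.
\end{definition}

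The graph $G_A$ is a spine of $S$, so the number of pieces is $|A|+n-c$. Each cycle $Z$ of $G_A$ is a simple closed curve in $S$. It has a length $|Z|$ in $G_A$, and once oriented it has a homology class, whose norm we write as $\|Z\|$.

\begin{definition}
An arc system $A$ is \textit{heavy} if $2|Z|\geq\|Z\|+2$ for every cycle $Z$ of $G_A$.
\end{definition}

Let $V=H_1(S;\F)$. This is the cycle space both of $G$ and of $G_A$, and it has dimension $c-n+1$. Each edge of either graph defines a linear functional on $V$, which takes the coefficient of that edge. The edges of $G$ give non-zero functionals, because $G$ has no bridges.

For a finite family $F$ of functionals, let $\wt_F(x)$ be the number of members of $F$ that are non-zero on $x$. We abbreviate $\wt_{\E(G)}$ to $\wt_G$.

\begin{lemma}\label{modtwolemma}
If $A$ is heavy then $2\wt_A(x)\geq\wt_G(x)+2$ for every non-zero $x\in V$.
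\end{lemma}
\begin{proof}
Write $x$ as a sum of edge-disjoint cycles $Z_1,\ldots,Z_m$ of $G_A$, where $m\geq1$. Then $\wt_A(x)=\sum|Z_i|$, while $\wt_G(x)\leq\sum\wt_G(Z_i)\leq\sum\|Z_i\|$.
\end{proof}

\subsection{Curves on the checkerboard surface}

Give $\Sphere$ its standard contact structure. We use the concordance invariant $\tau$ of Ozsv\'ath and Szab\'o. It is additive, changes sign under taking the mirror image, and has the following two properties.

\begin{theorem}[\cite{OS} Theorem 1.1]\label{taucobthm}
Let $X$ be a smooth, compact, oriented 4--manifold with $b_1(X)=b_2^+(X)=0$ and $\partial X=\Sphere$. If a knot $K$ bounds a smooth surface $\Sigma$ in $X$ then
\[
2\tau(K)+|[\Sigma]|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma),
\]
where $|[\Sigma]|$ is the sum of the absolute values of the coordinates of $[\Sigma]$ in a diagonalising basis.
\end{theorem}

\begin{theorem}[\cite{Plamenevskaya}]\label{tautbthm}
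Every Legendrian knot $K$ in $\Sphere$ satisfies $\tb(K)+|\rot(K)|\leq2\tau(K)-1$.
\end{theorem}

Suppose $K'$ is obtained from $K$ by a full right-handed twist on a collection of strands with algebraic count $m$. Let $-K$ be the reversed mirror image of $K$. Then $K'\#{-K}$ is obtained from a slice knot by this twist, so it bounds a disc in punctured $\overline{\mathbb{CP}}{}^2$ representing $m$ times a generator. Theorem \ref{taucobthm} gives
\begin{equation}\label{twisteq}
\tau(K')\leq\tau(K)+\tfrac12(m^2-|m|).
\end{equation}
As a check on the sign, equality holds when the torus knot $T_{m,m+1}$ is obtained from the unknot $T_{m,1}$.

For a simple closed curve $\gamma$ in $S$, let $\fr(\gamma)$ be its linking number with its push-off from $S$.

\begin{lemma}\label{tblemma}
Let $\gamma$ be a simple closed curve in $S$ with homology class $x$. Every Legendrian knot smoothly isotopic to $\gamma$ has
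\[
\tb\leq\fr(\gamma)-\tfrac12\|x\|-1.
\]
\end{lemma}
\begin{proof}
Arrange that $\gamma$ meets each band in arcs parallel to its core. The projection of $\gamma$ then has no crossings in the discs, and has one right-handed half twist on the strands in each band. The strands in the band $e$ have algebraic count $x_e$. Hence $\fr(\gamma)=\frac12\sum x_e^2$.

Reflecting in the projection plane gives the mirror image $\overline\gamma$, which has the same description with left-handed half twists. Thus $\gamma$ is obtained from $\overline\gamma$ by one full right-handed twist at each band. Applying (\ref{twisteq}) at each band in turn, and using $\tau(\overline\gamma)=-\tau(\gamma)$, we find that
\[
2\tau(\gamma)\leq\tfrac12\sum_e(x_e^2-|x_e|)=\fr(\gamma)-\tfrac12\|x\|.
\]
Theorem \ref{tautbthm} completes the proof.
\end{proof}

\subsection{Relating braids and arc systems}

\begin{definition}
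Let $\maxsl(L)$ be the largest self-linking number of a transverse representative of $L$, and set
\[
\sigma(L)=\tfrac12\bigl(\chi(S)-\maxsl(L)\bigr).
\]
\end{definition}

\begin{lemma}\label{sigmalemma}
We have $\sigma(L)\leq b(L)$.
\end{lemma}
\begin{proof}
Take a braid for $L$ with $b=b(L)$ strands and exponent sum $a$. Its closure is a transverse link with self-linking number $a-b$. The mirror braid gives a transverse link with self-linking number $-a-b$, which bounds the mirror image of $S$. Bennequin's inequality \cite{Bennequin} gives $-a-b\leq-\chi(S)$. Hence $\maxsl(L)\geq a-b\geq\chi(S)-2b$.
\end{proof}

We need the following standard facts about convex surfaces (see \cite{Honda} Section 3, \cite{Kanda} and \cite{Etnyre}).

\begin{itemize}
\item[(C1)] Every transverse link is the push-off of a Legendrian link $\mathcal{L}$, and its self-linking number is $\tb(\mathcal{L})-\rot(\mathcal{L})$. Negative stabilisation of $\mathcal{L}$ does not change the push-off.
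\item[(C2)] Suppose the contact planes twist negatively, relative to a Seifert surface $S$, along each component of $\mathcal{L}$. Then $S$ can be isotoped to be convex. Its dividing set $\Gamma$ meets every component of $\partial S$ and cuts $S$ into $S_+$ and $S_-$, where
\[
\tb(\mathcal{L})=-\tfrac12|\Gamma\cap\partial S|,\qquad \rot(\mathcal{L})=\chi(S_+)-\chi(S_-).
\]
\item[(C3)] Let $\gamma$ be a simple closed curve in the interior of $S$, transverse to $\Gamma$, such that the closure of each component of $S\setminus(\Gamma\cup\gamma)$ meets $\Gamma$. Then $\gamma$ is isotopic to a Legendrian knot with $\tb=\fr(\gamma)-\frac12|\gamma\cap\Gamma|$.
\end{itemize}

The hypothesis of (C3) on the components holds whenever $\gamma$ meets $\Gamma$.

\begin{proposition}\label{arcprop}
There is a heavy arc system on $S$ with exactly $\sigma(L)$ pieces.
\end{proposition}
\begin{proof}
Choose a transverse representative of $L$ attaining $\maxsl(L)$. By (C1) and (C2), we may take $S$ to be convex with Legendrian boundary $\mathcal{L}$, where $\tb(\mathcal{L})-\rot(\mathcal{L})=\maxsl(L)$. The set $\Gamma$ contains $-\tb(\mathcal{L})$ arcs, so
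\[
\chi(S)=\chi(S_+)+\chi(S_-)+\tb(\mathcal{L}).
\]
It follows that $\maxsl(L)=\chi(S)-2\chi(S_+)$. That is, $\chi(S_+)=\sigma(L)$.

Suppose a component $R$ of $S_+$ or $S_-$ is not a disc. Each boundary component of $R$ meets $\Gamma$. If $R$ has positive genus, let $\gamma$ be a non-separating curve in $R$. Otherwise $R$ has at least two boundary components, and we let $\gamma$ be parallel to one of them. In both cases (C3) applies and gives a Legendrian knot with $\tb=\fr(\gamma)$, contrary to Lemma \ref{tblemma}. Therefore $S_+$ and $S_-$ are unions of discs, and $S_+$ has $\sigma(L)$ components. Since $S$ is not a sphere, $\Gamma$ consists of arcs.

From the boundary of each disc of $S_-$ choose one arc of $\Gamma$, and let $A$ be the set of arcs that are not chosen. Each piece of $A$ is a disc of $S_+$ with some discs of $S_-$ attached to it, each along its chosen arc. Thus $A$ is an arc system with $\sigma(L)$ pieces.

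Let $Z$ be a cycle of $G_A$. The arcs of $A$ cut $Z$ into $|Z|$ segments, lying in different pieces. Each arc of $A$ has $S_-$ on exactly one side, so exactly $|Z|$ of the ends of these segments lie in $S_-$. A segment need only cross a chosen arc in order to leave a disc of $S_-$ that contains one of its ends. We may therefore arrange that $0<|Z\cap\Gamma|\leq2|Z|$. By (C3), $Z$ has a Legendrian representative with $\tb\geq\fr(Z)-|Z|$. Lemma \ref{tblemma} now gives $|Z|\geq\frac12\|Z\|+1$.
\end{proof}

\section{A lower bound for every diagram}\label{boundsection}

The next lemma is an elementary form of the degree bound for algebras defined by powers of linear forms (compare \cite{PS}).

\begin{lemma}\label{countlemma}
Let $A,M$ be finite families of linear functionals on a finite-dimensional vector space $U$ over $\F$. Suppose that no member of $M$ is zero, and that $\wt_M(x)<\wt_A(x)$ for all $x\neq0$. Then $|M|+\dim U\leq|A|$.
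\end{lemma}
\begin{proof}
We induct on $|A|$. If $A$ is empty then $U=0$ and $M$ is empty. Otherwise choose $a\in A$. If $a=0$, delete it from $A$. If $a$ also occurs in $M$, delete one copy from each family. In the remaining case, delete $a$ from $A$ and replace $U$ by $\ker a$. No member of $M$ vanishes on $\ker a$, since the only non-zero functional that does so is $a$.

In each case the hypotheses still hold, $|A|$ falls by 1, and $|M|+\dim U$ falls by at most 1.
\end{proof}

\begin{theorem}[\cite{Frank}]\label{frankthm}
In a connected graph with $n$ vertices and no bridges, the largest size of a join is $(n-1+\varphi)/2$, where $\varphi$ is the least number of ears of even length in an ear decomposition. This number can be computed in polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{boundthm}]
We may assume $D=D(G)$. Let $M$ be a join in $G$ of size $\mu$, and let $A$ be given by Proposition \ref{arcprop}. Each element of $V$ is a sum of edge-disjoint cycles of $G$, so $2\wt_M\leq\wt_G$. By Lemma \ref{modtwolemma}, $\wt_M(x)<\wt_A(x)$ for all $x\neq0$. Lemma \ref{countlemma} gives
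\[
\mu+(c-n+1)\leq|A|=\sigma(L)-n+c.
\]
Hence $\mu+1\leq\sigma(L)\leq b(L)$.

The first ear of any ear decomposition of $G$ is a cycle, which has even length. Thus $\varphi\geq1$, and Theorem \ref{frankthm} gives the remaining claims.
\end{proof}

\begin{remark}
If $G$ is a cycle of length $2m$ then Theorem \ref{upperthm} gives $b(L)\leq m+1$. Both inequalities in Theorem \ref{boundthm} are then equalities.
\end{remark}

\section{Putting arc systems into admissible form}\label{admissiblesection}

\subsection{Paths of weight zero}

In this section we show how to remove an unwanted arc at the cost of adding one arc across a crossing. Two results from graph theory are needed. For a set $X$ of vertices, let $\delta X$ be the set of edges with exactly one end in $X$.

\begin{theorem}[\cite{Seymour}; see \cite{Schrijver} Chapter 29]\label{seymourthm}
Let $M$ be a join in a connected bipartite graph, and let $o$ be a vertex. There are sets of vertices $X_j$ for $j\in M$, not containing $o$, such that $j\in\delta X_j$, the cuts $\delta X_j$ are pairwise disjoint, and any two of the sets $X_j$ are nested or disjoint.
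\end{theorem}

\begin{theorem}[\cite{Yeo}]\label{yeothm}
Suppose the edges of a non-empty simple graph $B$ are coloured so that every cycle has two consecutive edges of the same colour. Then there is a vertex $z$ such that no component of $B-z$ is joined to $z$ by edges of two different colours.
\end{theorem}

\begin{lemma}\label{commonlemma}
Let $H$ be a graph with integer weights on its edges, in which every cycle has positive even weight. Let $s,t$ be distinct vertices such that every path from $s$ to $t$ has non-negative even weight. Call such a path a \textup{zero path} if its weight is 0, and suppose that one exists. Then some edge of weight at most 0 lies on every zero path.
\end{lemma}
\begin{proof}
Replace each edge of weight $k>0$ by a path of $k$ edges of weight 1. Replace each edge of weight $k\leq0$ by a path with one edge of weight 1 and $1-k$ edges of weight $-1$. It is now enough to find a negative edge that lies on every zero path. Delete all vertices and edges that lie on no zero path.

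Identifying $s$ with $t$ gives a connected graph in which every cycle has non-negative even weight. This graph is bipartite, and its negative edges form a join. Theorem \ref{seymourthm} gives a set $X_j$ for each negative edge $j$, containing neither $s$ nor $t$. The only negative edge in $\delta X_j$ is $j$.

A path from $s$ to $t$ meets each $\delta X_j$ in an even number of edges, so these edges have non-negative total weight. Edges that lie in none of the cuts are positive. It follows that a zero path uses only edges in the cuts, and meets each $\delta X_j$ either not at all or in $j$ and one other edge. In particular, every edge of $H$ lies in one of the cuts.

\smallskip

Call the maximal sets among the $X_j$ \textit{clusters}, and call a vertex \textit{outer} if it lies in no cluster. Then $s$ and $t$ are outer. No edge joins two outer vertices, since it would lie in no cut. No edge joins two different clusters, since it would lie in two cuts.

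Let $X=X_j$ be a cluster, and let $o_X$ be the outer end of $j$. Take a positive edge of $\delta X$, with outer end $y$, and a zero path $P$ through it. Then $P$ visits $X$ exactly once, along a subpath $Q$ from $y$ to $o_X$ whose interior vertices lie in $X$. The edges of $Q$ are exactly those edges of $P$ that lie in cuts $\delta X_i$ with $X_i\subseteq X$. Hence $Q$ has weight 0.

Define a graph $\Lambda$ on the outer vertices by joining $y$ to $o_X$ with one edge of colour $X$, for each such pair $X,y$. A cycle of $\Lambda$ whose edges all have different colours would give a cycle of weight 0 in $H$, made up of the paths $Q$. So there is no such cycle, and in particular $\Lambda$ is simple. All edges of colour $X$ meet $o_X$, so two edges of the same colour on a cycle are consecutive. Thus Theorem \ref{yeothm} applies to every non-empty subgraph of $\Lambda$.

\smallskip

Each zero path gives a path from $s$ to $t$ in $\Lambda$ with no repeated colour, which we call its \textit{trace}. Every edge of $\Lambda$ lies on a trace. The blocks of $\Lambda$ therefore form a chain from $s$ to $t$, and each block has two \textit{terminal} vertices at which every trace enters and leaves it.

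Choose a block $B$, and let $z$ be given by Theorem \ref{yeothm}. Since $B-z$ is connected, all edges of $B$ at $z$ have the same colour, say $X_j$. Some trace contains one of these edges, and no trace contains two. So $z$ is a terminal vertex of $B$, and every trace contains an edge of colour $X_j$. Hence every zero path contains $j$.
\end{proof}

\subsection{Small heavy systems give admissible weightings}

\begin{proposition}\label{admissibleprop}
Let $G=G_0[p]$, and let $N\geq2$ be the least value of $p$. Suppose $A$ is a heavy arc system on $S(G)$ with $2|A|-c<N$. Then $G_0$ has an admissible weighting of total weight at most $2|A|-c$.
\end{proposition}
\begin{proof}
We may also view $V$ as the cycle space of $G_0$. All the edges of $G$ in the path $e$ define the same functional as the edge $e$ of $G_0$. We first show that $A$ contains an arc that also defines this functional.

For a non-zero functional $v$ on $V$, let $\alpha_v$ and $p_v$ be the numbers of arcs of $A$ and of edges of $G$ that define $v$. Put $d_v=2\alpha_v-p_v$ and $d=\sum_{v\neq0}d_v$, so that $d\leq2|A|-c<N$. By Lemma \ref{modtwolemma}, every $x\in V$ satisfies
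\[
0\leq 2\wt_A(x)-\wt_G(x)=\sum_{u\,:\,u(x)=1}d_u.
\]
Fix $v$, and average this over all $x$ with $v(x)=1$. Each non-zero $u\neq v$ takes the value 1 on exactly half of these $x$. Hence $d_v+\frac12(d-d_v)\geq0$, so $d_v\geq-d>-N$.

If $v$ is defined by $m\geq1$ edges of $G_0$ then $p_v\geq mN$. Therefore $2\alpha_v>(m-1)N\geq2(m-1)$, and so $\alpha_v\geq m$. This allows us to choose distinct arcs $a_e\in A$, for $e\in\E(G_0)$, such that $a_e$ and $e$ define the same functional. Call the other arcs of $A$ \textit{spare}. They contain no cycle of $G_A$, since all the edges of $G_0$ would vanish on the class of such a cycle.

\smallskip

Give the edge $a_e$ of $G_A$ the weight $2-p(e)$, and give each spare edge the weight 2. The total weight is $2|A|-c$. A cycle $Z$ of $G_A$ has weight $2|Z|-\wt_G(Z)$. This is even because $G$ is bipartite, and it is at least 2 by Lemma \ref{modtwolemma}.

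We now contract the spare edges one at a time, maintaining the following conditions.
\begin{itemize}
\item Every cycle has even weight at least 2.
\item The remaining spare edges have weight 2.
\item The weight of $a_e$ is congruent to $p(e)$ modulo 2.
\item The total weight is at most $2|A|-c$.
\end{itemize}

Let $H$ be the current graph, and let $f$ be a spare edge. It is not a loop, so it has distinct ends $s,t$. Every path from $s$ to $t$ in $H-f$ forms a cycle with $f$, and so has non-negative even weight. Each cycle of $H/f$ is either such a path or a cycle of $H-f$.

If none of these paths has weight 0, simply contract $f$. Otherwise Lemma \ref{commonlemma}, applied to $H-f$, gives an edge of weight at most 0 that lies on all the paths of weight 0. This edge is not spare. Increase its weight by 2, and contract $f$. In both cases the four conditions are preserved.

At the end we have a graph whose edges are the $a_e$. Under the correspondence $a_e\leftrightarrow e$, it has the same cycle space as $G_0$. Each cycle of $G_0$ is therefore an edge-disjoint union of cycles of this graph, and has weight at least 2. The final weights are the required weighting.
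\end{proof}

\section{Detecting satisfiable formulae}\label{hardsection}

The \textit{incidence graph} of a Boolean formula in conjunctive normal form has a vertex for each variable and for each clause, and an edge for each occurrence of a variable in a clause.

\begin{theorem}[\cite{Lichtenstein}]\label{satthm}
It is NP-complete to decide whether a formula with planar incidence graph, and with at most three literals in each clause, is satisfiable.
\end{theorem}

Fix such a formula $\Phi$. We may assume that no clause is empty, that every variable occurs, and that no variable occurs twice in one clause. We may also assume that the incidence graph is connected. Indeed, if $x,y$ are variables in different components and $z$ is a new variable, then adding the clause $x\vee y\vee z$ affects neither planarity nor satisfiability. Fix an embedding of the incidence graph in the plane.

\subsection{The construction}

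We begin with a plane graph $Y$.

Replace a variable with $d$ occurrences by a circular \textit{ladder}. This has an outer cycle $o_1,\ldots,o_{4d}$ and an inner cycle $u_1,\ldots,u_{4d}$, whose edges we call \textit{rails}, together with \textit{rungs} $r_i=o_iu_i$. Indices are taken modulo $4d$.

Number the occurrences of the variable $1,\ldots,d$ in their cyclic order. For the occurrence numbered $t$, set $i=4t-3$ if it is unnegated and $i=4t-2$ if it is negated. Say that the rungs $r_i$ and $r_{i+2}$ \textit{belong} to this occurrence. Add a \textit{chord} from $u_i$ to $u_{i+2}$ inside the inner cycle. These chords can be drawn disjointly.

For each clause, thicken its star in the incidence graph to a disc that meets each relevant ladder in the arc $o_io_{i+1}o_{i+2}$ of the occurrence. The remaining arcs of the boundary of this disc become edges, called \textit{connectors}. This completes $Y$.

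The connectors of a clause, together with the chords and rungs of its occurrences, form a cycle, which we call the \textit{clause cycle}. Each ladder with its chords is 2--connected, and each clause cycle shares an edge with each of its ladders. Since the incidence graph is connected, $Y$ is 2--connected.

The rungs form a perfect matching of $Y$. Call a cycle of $Y$ \textit{alternating} if exactly half of its edges are rungs.

\begin{lemma}\label{altlemma}
An alternating cycle of $Y$ either contains two consecutive rungs of some ladder or is a clause cycle.
\end{lemma}
\begin{proof}
An alternating cycle contains the rung at each of its vertices. If it contains a rail then it contains the two rungs at the ends of that rail. Otherwise it consists of rungs, chords and connectors. Each vertex meets at most one chord or connector, so the only such cycles are the clause cycles.
\end{proof}

Subdivide once each edge of $Y$ that is not a rung, and call the two resulting edges its \textit{halves}. Choose a spanning tree $T$ of the subdivided graph that contains all the rungs. Replace each half by a \textit{bundle} of parallel edges drawn side by side, with three edges if the half is in $T$ and two if it is not. Let $G_0$ be the resulting plane graph.

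Let $R$ be the number of rungs, let $R'$ be the number of edges in bundles, and set
\[
W=R'-R.
\]
Then $W>0$. Let $N$ be the least even integer greater than $W$. Define $p$ to be $N$ on the rungs and $N+1$ on all other edges, and let $G=G_0[p]$.

Every cycle of $G_0$ either consists of two edges of one bundle or runs along a cycle of $Y$. In both cases it contains an even number of edges from bundles, so $G$ is bipartite. The diagram $D(G)$ can be constructed from $\Phi$ in polynomial time.

\begin{lemma}\label{knotlemma}
The link $L(G)$ is a prime knot.
\end{lemma}
\begin{proof}
Removing two consecutive crossings from a twist region does not change the number of components of a link. Using this, shorten each path of odd length to a single edge and each rung to a path of length 2. Then remove two adjacent edges from each bundle. What remains is a subdivision of $T$, and the surface built from a tree is a disc. Hence $L(G)$ is a knot.

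The graph $G$ is 2--connected because $Y$ is. So the reduced alternating diagram $D(G)$ is prime, and $L(G)$ is prime by \cite{Menasco}.
\end{proof}

\subsection{Weightings and truth assignments}

The argument below amounts to finding a smallest set of rungs that meets every alternating cycle. Such sets are known as forcing sets, and related hardness results appear in \cite{AMM}.

Note that an admissible weighting of $G_0$ is even on the rungs and odd on the edges of the bundles.

\begin{lemma}\label{yeslemma}
If $\Phi$ is satisfiable then $G_0$ has an admissible weighting of total weight $W$ that takes values in $\{-2,0,1\}$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. In the ladder of a true variable \textit{mark} the rungs with odd index, and in that of a false variable mark those with even index. The rungs belonging to an occurrence are then marked exactly when that literal is true.

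Give weight 0 to the marked rungs, weight $-2$ to the other rungs, and weight 1 to all other edges. The total weight is $R'-R=W$.

A cycle within a bundle has weight 2. Any other cycle runs along a cycle of $Y$. Suppose this has $a$ rungs, of which $m$ are marked, and $a'$ other edges. The weight is then $2(a'-a)+2m$. As the rungs form a matching, $a'\geq a$. If $a'=a$ then the cycle is alternating, and Lemma \ref{altlemma} shows that $m\geq1$. So the weight is at least 2.
\end{proof}

\begin{lemma}\label{nolemma}
If $G_0$ has an admissible weighting $w$ with $w(G_0)\leq W$ then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
For a bundle $B$, let $\varepsilon(B)=w(B)-|B|$. The two lightest edges of $B$ form a cycle, so their weights sum to at least 2. If there is a third edge then it has weight at least 1. Hence $\varepsilon(B)\geq0$. The lightest edge of $B$ has weight at most the average, and so at most $1+\frac12\varepsilon(B)$. We lift each cycle of $Y$ to $G_0$ by using a lightest edge in each bundle.

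For a rung $r$, let $\eta(r)=w(r)+2$, which is even. Write $\varepsilon$ and $\eta$ for the sums of these quantities over all bundles and all rungs respectively. Then
\[
w(G_0)=R'-2R+\varepsilon+\eta.
\]

Consider the square in a ladder made of $r_i$, $r_{i+1}$ and two rails. Its lift passes through four bundles and has weight at least 2. Thus
\begin{equation}\label{squareeq}
\eta(r_i)+\eta(r_{i+1})+\tfrac12\sum\varepsilon(B)\geq2,
\end{equation}
where the sum is over those four bundles. There are $R$ squares. Each rung lies in two of them, and each bundle in at most one. Summing (\ref{squareeq}) gives $2\eta+\frac12\varepsilon\geq2R$, and therefore
\[
w(G_0)\geq W+\tfrac34\varepsilon.
\]
Since $w(G_0)\leq W$, we conclude that $\varepsilon=0$ and $\eta=R$. So every lightest edge has weight at most 1, and equality holds in (\ref{squareeq}) for every square. That is, $\eta(r_i)+\eta(r_{i+1})=2$ for all $i$, and in particular $\eta(r_{i+2})=\eta(r_i)$.

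Next consider the cycle made of $r_i$, $r_{i+2}$ and the four rails between them. Its lift has weight at most $2(\eta(r_i)-2)+8$, and this must be at least 2. As $\eta(r_i)$ is even, it follows that $\eta(r_i)\geq0$. Hence the values $\eta(r_i)$ alternate between 0 and 2 around each ladder.

Declare a variable to be true if $\eta(r_i)=2$ for the odd rungs of its ladder, and false otherwise. A clause cycle is alternating, so the weight of its lift is at most the sum of $\eta(r)$ over its rungs. One of these rungs therefore has $\eta(r)=2$, and the literal to which it belongs is true. Thus every clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardthm}]
Let $K=L(G)$, which is a prime knot by Lemma \ref{knotlemma}. Set
\[
k=n-\tfrac12(c-W).
\]
This is an integer, because $c\equiv R'\equiv W\pmod 2$. We claim that the following are equivalent.
\begin{itemize}
\item[(i)] The formula $\Phi$ is satisfiable.
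\item[(ii)] $b(K)\leq k$.
\item[(iii)] $\sigma(K)\leq k$, or equivalently $\maxsl(K)\geq n-c-2k$.
\end{itemize}

Lemmas \ref{yeslemma} and \ref{upperlemma} show that (i) implies (ii). Lemma \ref{sigmalemma} shows that (ii) implies (iii).

Assume (iii). Proposition \ref{arcprop} gives a heavy arc system $A$ with $|A|=\sigma(K)-n+c$, so
\[
2|A|-c\leq 2k-2n+c=W<N.
\]
By Proposition \ref{admissibleprop}, $G_0$ has an admissible weighting of total weight at most $W$. Lemma \ref{nolemma} then gives (i).

Both $D(G)$ and $k$ are computed from $\Phi$ in polynomial time, so the theorem follows from Theorem \ref{satthm}.
\end{proof}

\end{document}
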